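\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cs}{\mathcal S}
\newcommand{\cu}{\mathcal U}
\newcommand{\cz}{\mathcal Z}
\newcommand{\zl}{\cz_L}
\newcommand{\ff}{\mathbb F}
\newcommand{\qq}{\mathbb Q}
\newcommand{\zz}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ab}{(\mathbf A,\mathbf B)}
\newcommand{\bman}{(\mathbf M,\partial\mathbf M)}
\newcommand{\bY}{\mathbf Y}
\newcommand{\wa}{\widetilde A}
\newcommand{\wb}{\widetilde B}
\newcommand{\wm}{\widetilde M}
\newcommand{\oh}{\overline H}
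\newcommand{\cone}{\operatorname{Cone}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\In}{\operatorname{In}}
\numberwithin{equation}{section}

\begin{document}
\title{Missing faces, joins, asphericity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davis and Kropholler characterized the aspherical polyhedral products under a hypothesis on the torsion in the homology of the input spaces. We give a characterization which holds for all simplicial complexes and all CW pairs, and which also locates the first nonzero higher homotopy group. It has one condition for each vertex and one for each missing face. For finite simplicial complexes we compute that homotopy group, and we classify the polyhedral products with only finitely many nonzero homotopy groups. The main tool is a splitting, after one suspension, of the universal cover of a polyhedral product of cones.
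\smallskip

\noindent\textbf{AMS classification numbers.} Primary: 55P20, 57M10, 20F65. Secondary: 55P15, 55Q52, 20E42.
\end{abstract}

\section*{Introduction}
Let $L$ be a simplicial complex with vertex set $I$ and let $\ab=\{(A(i),B(i))\}_{i\in I}$ be a family of CW pairs, with $A(i)$ connected and $B(i)$ nonempty. We study the higher homotopy groups of the polyhedral product $\zl\ab$. A criterion for all of them to vanish was stated by Davis \cite[Thm.~2.22]{davis} and later corrected by Davis and Kropholler \cite{dk}. Write $\wb(i)$ for the inverse image of $B(i)$ in the universal cover $\wa(i)$. The corrected theorem assumes the following.
\begin{itemize}
\item[$(*)$] There is a field $\ff$ such that every $\wb(i)$ which is acyclic over $\ff$ is acyclic over $\zz$.
\end{itemize}
The difficulty of finding a clean statement without $(*)$ is pointed out in \cite{dk}, and again in the recent paper \cite[\S2.3]{gp}. We prove three theorems, none of which needs $(*)$ or any finiteness assumption on the pairs.

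The first, Theorem~\ref{t:main}, is the general criterion. A ``missing face'' of $L$ is a minimal set of vertices which does not span a simplex. For $2\le n\le\infty$, the groups $\pi_k(\zl\ab)$ vanish for $2\le k\le n$ if and only if, in the same range of degrees,
\begin{enumerate}[\upshape (i)]
\item $\pi_k(A(i))=0$ for each vertex $i$, and
\item $H_k(\wb(j_1)*\cdots*\wb(j_m))=0$ for each missing face $\{j_1,\dots,j_m\}$.
\end{enumerate}
The case $n=\infty$ settles the question of asphericity. Corollary~\ref{c:flag} restates that case in terms of flag complexes. There is one flag condition for each prime field, and the effect of $(*)$ is that one field accounts for all the others.

The second, Theorem~\ref{t:split}, is the tool used to prove the first. When $L$ is finite, a well-known fibration reduces the problem to pairs of the form $(\cone Y(i),Y(i))$, where the $Y(i)$ may be disconnected. We show that the suspension of the universal cover of such a polyhedral product is an explicit wedge, indexed by elements of a graph product of groups together with subsets of $I$. This gives the homology of the universal cover of $\zl\ab$ whenever the $A(i)$ are aspherical. For arbitrary pairs it gives the first nonzero higher homotopy group as an abelian group, and in particular a formula for $\pi_2$ (Corollary~\ref{c:first}).

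The third, Theorem~\ref{t:trunc}, says when $\zl\ab$ has only finitely many nonzero homotopy groups, again for finite $L$. In that event all higher homotopy not coming from the $A(i)$ comes from a product of rational spheres, and no such spheres occur if the $A(i)$ have finite skeleta.

Here is how these results are related to earlier work.
\begin{itemize}
\item (\emph{Splittings}). If all the $Y(i)$ are connected, Theorem~\ref{t:split} is the splitting of Bahri, Bendersky, Cohen and Gitler \cite[Thm.~2.21]{bbcg}. If they are all discrete, then on the level of homology it is a case of Davis' formula for reflection groups \cite{d87} and of its extension to buildings \cite{ddjmo}. The proof combines the methods of these two cases.
\item (\emph{Finitely many homotopy groups}). Iriye, Kishimoto and Levi \cite{ikl} treat the case where all pairs equal a single pair $(A,B)$, under finite type assumptions on $\wa$ and on the components of the homotopy fiber of $B\to A$. They also prove local versions, and rational spheres already appear in their rational theorem. Theorem~\ref{t:trunc} allows different pairs and has no finite type assumption. We do not consider their generalized Postnikov towers.
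\item (\emph{Missing faces}). Retractions onto full subcomplexes are the source of the necessary conditions in \cite{davis,dk}. Joins over missing faces are used in the same way by Hao, Sun and Theriault \cite{hst}. The substance of Theorem~\ref{t:main} is that these joins are the only obstructions, in every range of degrees.
\end{itemize}

\section{Basic definitions}
Base points of CW complexes are vertices, and products have the compactly generated topology. Reduced homology is denoted $\oh_*$. Coefficients are in $\zz$ unless indicated. A connected space $X$ is \emph{$n$-aspherical} if $\pi_k(X)=0$ for $2\le k\le n$; so ``$\infty$-aspherical'' means aspherical.

\subsection{Polyhedral products and missing faces}
Let $\cs(L)$ be the set of vertex sets of simplices of $L$, including $\emptyset$. Every singleton of $I$ belongs to $\cs(L)$. For $J\subseteq I$, let $L_J$ be the full subcomplex on $J$. A \emph{clique} is a set of vertices any two of which are adjacent.

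\begin{definition}
A finite set $J\subseteq I$ is a \emph{missing face} if $J\notin\cs(L)$ while all its proper subsets lie in $\cs(L)$. The complex $L$ is \emph{flag} if every missing face has two elements. A vertex is \emph{conelike} if it lies in no missing face with two elements.
\end{definition}

Choose base points in the $B(i)$. For $x\in\prod A(i)$, put $\supp(x)=\{i\mid x_i\notin B(i)\}$. When $I$ is finite,
\[
\zl\ab:=\{x\mid \supp(x)\in\cs(L)\}=\bigcup_{\sigma\in\cs(L)}\cz_\sigma,
\qquad \cz_\sigma:=\prod_{i\in\sigma}A(i)\times\prod_{i\notin\sigma}B(i).
\]
We regard $\cz_{L_J}\ab$ as a subcomplex by putting the other coordinates at their base points. When $I$ is infinite, $\zl\ab$ is the colimit of the $\cz_{L_J}\ab$ over the finite subsets $J$, as in \cite{dk}.

Given a family $\bY=\{Y(i)\}_{i\in I}$ of pointed CW complexes, write $\zl(\bY)$ for the polyhedral product of the pairs $(\cone Y(i),Y(i))$. It is connected. For finite $J$, write $Y^{*J}$ and $Y^{\wedge J}$ for the join and the smash product of the $Y(j)$, $j\in J$. The following facts are standard (cf.\ \cite[Lemma~2.2.3]{ds} for (a) and \cite{porter} for (d)).

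\begin{lemma}\label{l:standard}\hfil
\begin{enumerate}[\upshape (a)]
\item Projection is a retraction of $\zl\ab$ onto $\cz_{L_J}\ab$.
\item If $I$ is finite, homotopy equivalences of pairs induce a homotopy equivalence of polyhedral products.
\item The polyhedral product over a join $L'*L''$ is the product of those over $L'$ and $L''$.
\item If $J$ is a missing face, then $\cz_{L_J}(\bY)\simeq Y^{*J}\simeq\Sigma^{|J|-1}Y^{\wedge J}$.
\end{enumerate}
\end{lemma}

\subsection{Homotopy fibers}
The \emph{fiber data} of $\ab$ is a family $\bY$ in which $Y(i)$ is a CW complex homotopy equivalent to the homotopy fiber of $B(i)\hookrightarrow A(i)$. (Such complexes exist by \cite{milnor}.) The next lemma is known \cite{ds,hst,ikl}.

\begin{lemma}\label{l:fiber}
Suppose $I$ is finite. The homotopy fiber of $\zl\ab\hookrightarrow\prod A(i)$ is homotopy equivalent to $\zl(\bY)$, and for $k\ge2$,
\[
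\pi_k(\zl\ab)\cong\pi_k(\zl(\bY))\oplus\bigoplus_{i\in I}\pi_k(A(i)).
\]
\end{lemma}

\begin{proof}
Let $\Lambda(i)$ be the space of paths in $A(i)$ starting at the base point, and let $F(i)$ consist of those ending in $B(i)$. The homotopy fiber in question is the polyhedral product of the pairs $(\Lambda(i),F(i))$. Since $\Lambda(i)$ is contractible and $F(i)\hookrightarrow\Lambda(i)$ is a cofibration \cite{strom}, a homotopy equivalence $Y(i)\to F(i)$ extends to a homotopy equivalence of pairs $(\cone Y(i),Y(i))\to(\Lambda(i),F(i))$. This proves the first statement. The inclusions $A(i)\hookrightarrow\zl\ab$ split the exact homotopy sequence in degrees $\ge2$.
\end{proof}

If the $A(i)$ are aspherical, we can take $Y(i)=\wb(i)$. Then $\zl(\bY)$ is homotopy equivalent to the polyhedral product of the $(\wa(i),\wb(i))$, which is a covering space of $\zl\ab$.

\subsection{Suspensions}
\begin{lemma}\label{l:susp}
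Let $V$ be a pointed CW complex and let $V'$ be the wedge of its components.
\begin{enumerate}[\upshape (a)]
\item $\Sigma V\simeq R\vee\Sigma V'$, where $R$ is a wedge of circles, one for each component of $V$ not containing the base point.
\item The universal cover of $\Sigma V$ is homotopy equivalent to a wedge of copies of $\Sigma V'$. There is one copy if $V$ is connected and there are infinitely many otherwise.
\item $\Sigma V$ is $n$-aspherical if and only if $H_k(\Sigma V)=0$ for $2\le k\le n$. If $\Sigma V$ is acyclic, then it is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W_+$ for $W$ with a disjoint base point. Then $V$ is the wedge of its base component and the spaces $W_+$, where $W$ runs over the other components. Since $\Sigma(W_+)\simeq S^1\vee\Sigma W$, we get (a). The space $\Sigma V'$ is simply connected, so the universal cover of $R\vee\Sigma V'$ is a tree with a copy of $\Sigma V'$ at each vertex. This gives (b). Part (c) follows from (a), (b) and the theorems of Hurewicz and Whitehead.
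\end{proof}

The lemma applies to any join of two or more nonempty CW complexes.

\subsection{Graph products}\label{ss:graph}
Let $\{E_i\}_{i\in I}$ be groups, some of which may be trivial. Their \emph{graph product} $\Gamma$ is the quotient of their free product in which $E_i$ commutes with $E_j$ whenever $i$ and $j$ are adjacent in $L$. Let $\Gamma_J$ be the subgroup generated by the $E_j$, $j\in J$. Let $\rho:\Gamma\to\prod E_i$ be the natural homomorphism, and write $g_i$ for the $i^{th}$ coordinate of $\rho(g)$. If $J$ is a finite clique, then $\rho$ maps $\Gamma_J$ isomorphically onto $\prod_{j\in J}E_j$.

A \emph{syllable} is a nontrivial element of some $E_i$. A \emph{swap} in a word interchanges two consecutive syllables belonging to adjacent vertices. A word is \emph{reduced} if no sequence of swaps makes two syllables from the same $E_i$ consecutive. Green's normal form theorem \cite{green} says that each $g\in\Gamma$ is represented by a reduced word, unique up to swaps. Let $\ell(g)$ be its number of syllables. Let $\In(g)$ be the set of $i$ such that some reduced word for $g$ ends with a syllable from $E_i$.

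\begin{lemma}\label{l:graph}\hfil
\begin{enumerate}[\upshape (a)]
\item The set $T=\In(g)$ is a clique. Moreover, $g=g^-\prod_{i\in T}t_i$, where $1\ne t_i\in E_i$ and $\ell(g^-)=\ell(g)-|T|$.
\item Each coset $h\Gamma_J$ has a unique shortest element. It is the only element $g$ of the coset with $\In(g)\cap J=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a reduced word for $g$. For $i\in T$, its last syllable $t_i$ from $E_i$ can be swapped to the end, so all later syllables belong to vertices adjacent to $i$. This gives (a). A shortest element $g$ of a coset of $\Gamma_J$ clearly satisfies $\In(g)\cap J=\emptyset$. Conversely, under this condition a reduced word for $g$ followed by a reduced word for $\gamma\in\Gamma_J$ is reduced, so that $\ell(g\gamma)=\ell(g)+\ell(\gamma)$. This gives (b).
\end{proof}

\section{The universal cover}\label{s:cover}
In this section $I$ is finite and $\bY$ is any family of nonempty CW complexes. Put $E_i=\pi_0(Y(i))$. For $e\in E_i$, let $Y(i,e)$ be the corresponding component and choose a base point $y(i,e)$ in it. Give each set $E_i$ an arbitrary group structure, and let $\Gamma$ be the graph product, with notation as in \S\ref{ss:graph}.

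\subsection{A basic construction with varying chambers}
For discrete $Y(i)$, the universal cover of $\zl(\bY)$ is described in \cite{d09} and \cite[\S2.2]{davis} by gluing together copies of one chamber. We use the same construction, but let the chamber depend on the element of $\Gamma$.

Let $c_i$ be the cone point of $\cone Y(i)$. For $x\in\zl(\bY)$, put $I(x)=\{i\mid x_i=c_i\}$. This is a simplex of $L$, and it is constant on open cells. For $g\in\Gamma$, define the \emph{chamber} $X(g)$ and its \emph{mirrors} by
\[
X(g):=\zl(\bY)\cap\prod_{i\in I}\cone Y(i,g_i),\qquad X(g)_i:=\{x\in X(g)\mid x_i=c_i\}.
\]
Let $X(g)^T$ be the union of the $X(g)_i$, $i\in T$.

\begin{lemma}\label{l:chamber}
$X(g)$ is simply connected. If $T$ is a nonempty clique, then $X(g)^T$ is nonempty and connected.
\end{lemma}

\begin{proof}
The chamber is the polyhedral product of the pairs $(\cone Y(i,g_i),Y(i,g_i))$. Its subcomplexes $\cz_\sigma$ are connected, and $\cz_\sigma\cap\cz_\tau=\cz_{\sigma\cap\tau}$. By van Kampen's Theorem, $\pi_1(X(g))$ is generated by the images of the groups $\pi_1(Y(i,g_i))$. The $i^{th}$ of these dies in $\cz_{\{i\}}$.

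The mirror $X(g)_i$ is the union of the connected sets $X(g)_i\cap\cz_\sigma$, $i\in\sigma$, all of which contain $X(g)_i\cap\cz_{\{i\}}$. So it is connected. The mirrors of adjacent vertices intersect.
\end{proof}

If $x\in X(g)$ and $\gamma\in\Gamma_{I(x)}$, then $x\in X(g\gamma)$. Put
\[
\cu:=\Big(\coprod_{g\in\Gamma}\{g\}\times X(g)\Big)\Big/\!\sim,
\qquad (g,x)\sim(g\gamma,x)\ \text{ for }\gamma\in\Gamma_{I(x)}.
\]
This is a CW complex containing each chamber as a subcomplex. Define $p:\cu\to\zl(\bY)$ by $p[g,x]=x$.

\begin{proposition}\label{p:cover}
The map $p$ is the universal covering.
\end{proposition}

\begin{proof}
The group $\ker\rho$ acts on $\cu$ by left multiplication on $\Gamma$, permuting the cells. The condition $x\in X(g)$ determines $g_i$ for $i\notin I(x)$ and puts no restriction on the other $g_i$. Since $\rho$ maps $\Gamma_{I(x)}$ isomorphically onto $\prod_{i\in I(x)}E_i$, it follows that $\ker\rho$ acts simply transitively on each fiber of $p$. So it permutes the cells freely, with quotient $\zl(\bY)$, and $p$ is a covering.

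Well-order $\Gamma$ so that $\ell$ is nondecreasing. By Lemma~\ref{l:graph}\,(b), the chamber of $g$ meets the union of the earlier chambers exactly in $X(g)^{\In(g)}$. For $g\neq1$ this is nonempty and connected, by Lemmas~\ref{l:graph}\,(a) and \ref{l:chamber}. Since the chambers are simply connected, van Kampen's Theorem and transfinite induction show that $\cu$ is simply connected.
\end{proof}

\subsection{Splitting the suspension}
Call a pair $(g,N)$ \emph{admissible} if $g\in\Gamma$, $\In(g)\subseteq N\subseteq I$ and $N\ne\emptyset$. For such a pair, put
\begin{equation}\label{e:Q}
Q(g,N):=\Sigma L_N\wedge\bigwedge_{i\in N}Y_g(i),\qquad
Y_g(i):=\begin{cases}Y(i,g_i)_+,&\text{if }i\in\In(g);\\ Y(i,g_i),&\text{otherwise.}\end{cases}
\end{equation}
We regard $Y_g(i)$ as a subcomplex of $Y(i)$. For $i\in\In(g)$, this is done by taking the disjoint base point to be $y(i,g^-_i)$, with $g^-$ as in Lemma~\ref{l:graph}\,(a). This point lies outside $Y(i,g_i)$, because $g_i=g_i^-t_i\neq g_i^-$. In either case $Y_g(i)$ is a retract of $Y(i)$.

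\begin{theorem}\label{t:split}
The universal cover $\cu$ of $\zl(\bY)$ satisfies
\[
\Sigma\,\cu\simeq\bigvee_{(g,N)}\Sigma Q(g,N),
\]
where the wedge is over all admissible pairs. In particular, $\oh_*(\cu)\cong\bigoplus\oh_*(Q(g,N))$.
\end{theorem}

We need a variant of the splitting in \cite{bbcg}. Since our spaces are disconnected, we include the proof.

\begin{lemma}\label{l:top}
Let $T\subseteq N\subseteq I$, with $N\neq\emptyset$, and let $\mathbf V=\{V(i)\}_{i\in N}$ be CW complexes with base points $*$. Put $P=\cz_{L_N}(\mathbf V)$. Let $P'$ be the set of $x\in P$ such that $x_i\in\cone(*)$ for some $i\in T$ or $x_i=*$ for some $i\in N-T$. Then
\begin{enumerate}[\upshape (a)]
\item $P/P'\simeq\Sigma L_N\wedge V^{\wedge N}$, and
\item there is a map $\theta:\Sigma(P/P')\to\Sigma P$ whose composition with the quotient map induces the identity on $\oh_*(\Sigma(P/P'))$.
\end{enumerate}
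\end{lemma}

\begin{proof}
Let $C(i)$ be the reduced cone $\cone V(i)/\cone(*)$ for $i\in T$, and the unreduced cone for $i\in N-T$. Let $P_0$ be the polyhedral product of the pairs $(C(i),V(i))$ over $L_N$. The natural map $P\to P_0$ is a homotopy equivalence, and $P/P'$ is the image of $P_0$ in $\bigwedge C(i)$.

(a) Pointed homotopy equivalences of pairs do not change the homotopy type of this image. So we may assume that all cones are reduced: $C(i)=[0,1]\wedge V(i)$, where $0$ is the base point of $[0,1]$. The image is then $(K/K')\wedge V^{\wedge N}$, where $K=\cz_{L_N}([0,1],1)$ and $K'$ is the set of points of $K$ with some coordinate equal to $0$. Now $K$ is the cone on $K'$ with apex $(1,\dots,1)$, and $K'$ is homeomorphic to $L_N$. Hence $K/K'\simeq\Sigma L_N$.

(b) Identify $N$ with $\{1,\dots,m\}$. Form $P_j$ from $P_0$ by collapsing the set of points with $x_i=*$ for some $i\le j$. Thus $P_m=P/P'$. Resetting $x_j$ to $*$ defines a retraction $r$ of $P_{j-1}$ onto a subcomplex $R$, and $P_j=P_{j-1}/R$. So the quotient map $q:P_{j-1}\to P_j$ is onto in homology. The self-map $\mathrm{id}-\Sigma r$ of $\Sigma P_{j-1}$ is null-homotopic on $\Sigma R$; hence it is homotopic to $\theta_j\circ\Sigma q$ for some $\theta_j:\Sigma P_j\to\Sigma P_{j-1}$. Since $qr$ is constant, $(\Sigma q)_*\theta_{j*}(\Sigma q)_*=(\Sigma q)_*$. Therefore $(\Sigma q)_*\theta_{j*}$ is the identity. Let $\theta$ be $\theta_1\circ\cdots\circ\theta_m$ followed by a homotopy inverse of $\Sigma P\to\Sigma P_0$.
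\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:split}]
We filter $\cu$ so that the successive quotients are wedges of spaces $P/P'$ as in Lemma~\ref{l:top}, with each $P$ contained in $\cu$.

By Lemma~\ref{l:graph}\,(b), each point of $\cu$ has a unique representative $(g,x)$ with $I(x)\cap\In(g)=\emptyset$, namely the one with $\ell(g)$ least. Define the \emph{type} of the point to be $(g,N)$, where
\[
N=\In(g)\cup\{i\mid x_i\ne y(i,g_i)\}.
\]
The \emph{height} of the point, or of its type, is $(|I|+1)\ell(g)+|N|$. There is one point of height $0$, and all other points have admissible types.

Fix an admissible pair $(g,N)$ and put $T=\In(g)$. The points of type $(g,N)$ are the $[g,x]$ with $x\in X(g)$ and
\begin{equation}\label{e:type}
\begin{cases}
x_i\ne c_i&\text{for }i\in T,\\
x_i\ne y(i,g_i)&\text{for }i\in N-T,\\
x_i=y(i,g_i)&\text{for }i\notin N.
\end{cases}
\end{equation}
Define $P=P(g,N)$ and $P'=P'(g,N)$ as in Lemma~\ref{l:top}, with $V(i)=Y_g(i)$. Embed $P$ in $\zl(\bY)$ by setting $x_i=y(i,g_i)$ for $i\notin N$. Then $P-P'$ is exactly the set of $x\in X(g)$ satisfying \eqref{e:type}.

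Next we lift $P$ to $\cu$. For $S\subseteq T$, put $g^S=g^-\prod_{i\in S}t_i$. So $g^T=g$, and $\ell(g^S)<\ell(g)$ when $S\neq T$. For $x\in P$, put $S(x)=\{i\in T\mid x_i\notin\cone(*)\}$. Then
\[
x\in X(g^S)\iff S(x)\subseteq S\subseteq S(x)\cup I(x).
\]
All such $g^S$ lie in one coset of $\Gamma_{I(x)}$. Hence the maps $x\mapsto[g^S,x]$, defined on the finitely many closed sets $P\cap X(g^S)$, fit together to give a section $s:P\to\cu$ of $p$. Its image is a subcomplex isomorphic to $P$, and $s(P-P')$ is the set of points of type $(g,N)$.

The points of $s(P')$ have smaller height than $(g,N)$. Indeed, if $S(x)\ne T$, then $s(x)$ lies in the chamber of an element shorter than $g$. If $S(x)=T$ and $x\in P'$, then $s(x)$ has type $(g,N')$ with $N'\subsetneq N$.

It follows that the set $\cu_r$ of points of height $\le r$ is a subcomplex, and that for $r\ge1$,
\[
\cu_r/\cu_{r-1}=\bigvee P(g,N)/P'(g,N),
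\]
where the wedge is over the admissible pairs of height $r$. For each of these pairs, Lemma~\ref{l:top}\,(b) gives a homomorphism $s_*\theta_*:\oh_*(P/P')\to\oh_*(\cu_r)$. The sum of these homomorphisms is a section of $\oh_*(\cu_r)\to\oh_*(\cu_r/\cu_{r-1})$. So the exact sequence of $(\cu_r,\cu_{r-1})$ breaks into split short exact sequences. By induction on $r$ and passage to the limit, the $s_*\theta_*$ define an isomorphism
\[
\bigoplus_{(g,N)}\oh_*\big(P(g,N)/P'(g,N)\big)\longrightarrow\oh_*(\cu).
\]
After homotopies to make them preserve base points, the maps $\Sigma s\circ\theta$ therefore define a homology isomorphism $\bigvee\Sigma(P/P')\to\Sigma\,\cu$. Both sides are suspensions of connected complexes, so this map is a homotopy equivalence. Finally, $P/P'\simeq Q(g,N)$ by Lemma~\ref{l:top}\,(a).
\end{proof}

\begin{examples}
(1) (\emph{Connected spaces}). If each $Y(i)$ is connected, then $\Gamma$ is trivial and $\cu=\zl(\bY)$. The summands are the spaces $\Sigma L_N\wedge Y^{\wedge N}$ of \cite{bbcg}. The suspension in the theorem cannot be dropped: if $L$ is a $4$-cycle and each $Y(i)=S^1$, then $\cu=S^3\times S^3$.

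(2) (\emph{Reflection groups}). If each $Y(i)=S^0$, then $\Gamma$ is a right-angled Coxeter group, and $Q(g,N)$ is a point unless $N=\In(g)$. So $\oh_k(\cu)\cong\bigoplus_{g\ne1}\oh_{k-1}(L_{\In(g)})$, as in \cite{d87}.
\end{examples}

\section{Asphericity}
\subsection{When do the homotopy groups vanish in a range?}
\begin{theorem}\label{t:main}
Let $L$ be any simplicial complex, with vertex set $I$. Let $\ab$ be a family of CW pairs with each $A(i)$ connected and each $B(i)$ nonempty, and let $2\le n\le\infty$. Then $\zl\ab$ is $n$-aspherical if and only if the following two conditions hold.
\begin{enumerate}[\upshape (i)]
\item Each $A(i)$ is $n$-aspherical.
\item For each missing face $J$ of $L$, we have $H_k(\wb^{*J})=0$ for $2\le k\le n$.
\end{enumerate}
\end{theorem}

\begin{proof}
It is enough to treat finite $n$. We may also assume that $I$ is finite. Indeed, each compact subset of $\zl\ab$ lies in the polyhedral product over a finite full subcomplex $L_N$, this is a retract, and the missing faces of $L_N$ are the missing faces of $L$ contained in $N$. By Lemma~\ref{l:fiber}, condition (i) is necessary. Assume it from now on.

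First we replace $\wb(i)$ by the fiber data $Y(i)$. By path lifting, $Y(i)$ is also the homotopy fiber of $\wb(i)\to\wa(i)$. Since $\wa(i)$ is $n$-connected, the map $Y(i)\to\wb(i)$ is $n$-connected. So its mapping cone has no reduced homology in degrees $\le n$. Let $J$ be a missing face, and pass from $\Sigma^{|J|-1}Y^{\wedge J}$ to $\Sigma^{|J|-1}\wb^{\wedge J}$ one factor at a time. As $|J|\ge2$, the mapping cone at each step has no reduced homology in degrees $\le n+1$. Hence (ii) is equivalent to the condition
\begin{equation}\label{e:Y}
H_k(Y^{*J})=0\quad\text{for $2\le k\le n$ and all missing faces $J$.}
\end{equation}
By Lemma~\ref{l:fiber}, it remains to show that \eqref{e:Y} holds if and only if $\zl(\bY)$ is $n$-aspherical.

If $\zl(\bY)$ is $n$-aspherical, then so is its retract $\cz_{L_J}(\bY)\simeq Y^{*J}$, and \eqref{e:Y} follows from Lemma~\ref{l:susp}\,(c).

Conversely, assume \eqref{e:Y}. By Theorem~\ref{t:split} and the Hurewicz Theorem, it suffices to show that $\oh_k(Q(g,N))=0$ for $k\le n$ and all admissible $(g,N)$. If $L_N$ is a simplex, then $Q(g,N)$ is contractible. Otherwise, choose a missing face $J\subseteq N$ with the least possible number $m$ of elements. Then $L_N$ contains the $(m-2)$-skeleton of the simplex on $N$, so
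\begin{equation}\label{e:one}
\oh_k(\Sigma L_N)=0\quad\text{for }k<m-1.
\end{equation}
The join $Y_g^{*J}\simeq\Sigma^{m-1}Y_g^{\wedge J}$ is a retract of $Y^{*J}$. So its homology vanishes in degrees $2,\dots,n$. Its reduced homology also vanishes in degrees $0$ and $1$. This is clear if $m\ge3$. If $m=2$, then $J$ is not contained in the clique $\In(g)$; so one of the two factors $Y_g(j)$ is connected, and hence so is $Y_g^{\wedge J}$. Therefore
\begin{equation}\label{e:two}
\oh_k(Y_g^{\wedge J})=0\quad\text{for }k<n-m+2.
\end{equation}
By \eqref{e:one}, \eqref{e:two} and the K\"unneth Theorem, $\Sigma L_N\wedge Y_g^{\wedge J}$ has no reduced homology in degrees $<n+1$. The same is then true of its smash product with the remaining $Y_g(i)$, which is $Q(g,N)$.
\end{proof}

\subsection{One flag condition for each prime field}
Following \cite{dk}, call $(A(i),B(i))$ \emph{nearly aspherical} if $A(i)$ is aspherical and each component of $\wb(i)$ is acyclic. For a field $\ff$, let $I(\ff)$ be the set of $i$ such that $\oh_*(\wb(i);\ff)\neq0$, and let $L(\ff)$ be the full subcomplex on $I(\ff)$.

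\begin{corollary}\label{c:flag}
The space $\zl\ab$ is aspherical if and only if each $A(i)$ is aspherical and, for every prime field $\ff$,
\begin{enumerate}[\upshape (a)]
\item $L(\ff)$ is a flag complex, and
\item $(A(i),B(i))$ is nearly aspherical for each vertex $i$ of $L(\ff)$ which is not conelike in $L(\ff)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume that the $A(i)$ are aspherical, and let $J$ be a missing face. A space is acyclic if and only if it is acyclic over every prime field. So, by Lemma~\ref{l:susp}\,(a), the integral homology of $\wb^{*J}$ vanishes in all degrees $\ge2$ if and only if this is so over every prime field $\ff$. Now $\oh_*(\wb^{*J};\ff)$ is $\bigotimes_{j\in J}\oh_*(\wb(j);\ff)$, with degrees raised by $|J|-1$. It vanishes in all degrees $\ge2$ in exactly two cases: either $J\not\subseteq I(\ff)$, or $|J|=2$ and both factors are nonzero and concentrated in degree $0$.

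Hence (a) and (b) imply condition (ii) of Theorem~\ref{t:main} for $n=\infty$. Conversely, assume that condition, and let $J\subseteq I(\ff)$ be a missing face. Then the second case holds. This proves (a), and it shows that $\wb(j)$ is disconnected for both $j\in J$. So $J\subseteq I(\ff')$ for every prime field $\ff'$, and the second case holds over every $\ff'$. Thus the components of both $\wb(j)$ are acyclic, which is (b).
\end{proof}

\begin{remark}
If $(*)$ holds for $\ff$, then every $L(\ff')$ is a full subcomplex of $L(\ff)$. So (a) and (b) need only be checked for the prime field of $\ff$, and we recover the theorem of \cite{dk}.
\end{remark}

\begin{example}(\emph{Arbitrarily many primes are needed}).
Let $L_0$ be any finite simplicial complex with vertex set $I$. Choose distinct primes $p_\sigma$, one for each maximal simplex $\sigma$ of $L_0$. Form $B(i)$ by attaching a $2$-cell to a circle by a map of degree $\prod_{\sigma\ni i}p_\sigma$, and put $A(i)=\cone B(i)$. Then $I(\ff_{p_\sigma})=\sigma$, while $I(\ff)$ is empty for the other prime fields. None of the pairs is nearly aspherical. By Corollary~\ref{c:flag}, $\zl\ab$ is aspherical if and only if $L\supseteq L_0$. Hypothesis $(*)$ fails unless $L_0$ is a simplex.
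\end{example}

\subsection{The first nonzero homotopy group}
Suppose $I$ is finite, and apply \S\ref{s:cover} to the fiber data of $\ab$. For $g\in\Gamma$, let $D(g)$ be the set of vertices which neither lie in $\In(g)$ nor are adjacent to an element of $\In(g)$.

\begin{corollary}\label{c:first}
If $n\ge2$ and $\zl\ab$ is $(n-1)$-aspherical, then there is an isomorphism of abelian groups
\[
\pi_n(\zl\ab)\cong\bigoplus_{i\in I}\pi_n(A(i))\oplus\bigoplus_{(g,N)}\oh_n(Q(g,N)).
\]
In particular, for every $\ab$,
\[
\pi_2(\zl\ab)\cong\bigoplus_{i\in I}\pi_2(A(i))\oplus\bigoplus_{g\neq1}\Big(H_1(L_{\In(g)})\oplus\bigoplus_{j\in D(g)}H_1(Y(j,g_j))\Big).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{l:fiber}, $\cu$ is $(n-1)$-connected. So the first formula follows from that lemma, the Hurewicz Theorem and Theorem~\ref{t:split}.

For the second, put $T=\In(g)$ and apply the K\"unneth Theorem to \eqref{e:Q}. The spaces $\Sigma L_N$ and $Y_g(j)$, $j\in N-T$, are connected. So $\oh_2(Q(g,N))=0$ if $|N-T|\ge2$. If $N=T$, then $L_N$ is connected and the group is $H_1(L_T)$. If $N-T=\{j\}$, it is $\oh_0(L_N)\otimes H_1(Y(j,g_j))$. In this last case $\oh_0(L_N)$ is $\zz$ if $g\ne1$ and $j\in D(g)$, and is $0$ otherwise.
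\end{proof}

\section{Finitely many homotopy groups}
Call a connected space \emph{truncated} if its homotopy groups vanish in all large degrees. A \emph{rational sphere} is a simply connected CW complex whose reduced integral homology is $\qq$ in one degree $d$ and is $0$ in the others. It is the rationalization of $S^d$, so it has at most two nonzero homotopy groups. Throughout this section $I$ is finite.

\subsection{Truncated suspensions}\label{ss:trsusp}
We use the following theorem of McGibbon and Neisendorfer \cite[Thm.~1]{mn}, which has no finite type hypothesis. \emph{Suppose $X$ is simply connected, $p$ is a prime, and $\oh_*(X;\ff_p)$ is nonzero but vanishes in all large degrees. Then $\pi_k(X)$ has an element of order $p$ for infinitely many $k$.} We combine it with the classical method of detecting iterated commutators in the Pontryagin ring (cf.\ \cite{bg}).

\begin{lemma}\label{l:trsusp}
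If $\Sigma V$ is truncated, then it is aspherical or a rational sphere.
\end{lemma}

\begin{proof}
First suppose $V$ is connected. We may assume that it has one vertex. Fix a prime field $\ff$. By the Bott--Samelson Theorem \cite{bosa}, the natural map $f_1:V\to\Omega\Sigma V$ identifies $H_*(\Omega\Sigma V;\ff)$ with the tensor algebra on $\oh_*(V;\ff)$. Let $\fm$ be its augmentation ideal and $\chi$ its antipode; $\chi$ preserves the powers of $\fm$. Define $f_k:V^{\wedge k}\to\Omega\Sigma V$ inductively, letting $f_{k+1}$ be the Samelson product of $f_k$ and $f_1$. We claim that
\begin{equation}\label{e:sam}
f_{k*}(v_1\otimes\cdots\otimes v_k)\equiv[\dots[[v_1,v_2],v_3],\dots,v_k]\pmod{\fm^{k+1}},
\end{equation}
where the brackets are graded commutators.

Assume this for $k$. Let $a\in f_{k*}\oh_*(V^{\wedge k};\ff)$ and $b\in\oh_*(V;\ff)$ be homogeneous, with coproducts $\sum a'\otimes a''$ and $\sum b'\otimes b''$. Since $f_{k*}$ is a map of coalgebras, the terms of the first sum other than $a\otimes1$ and $1\otimes a$ lie in $\fm^k\otimes\fm^k$. Hence $\chi(a)\equiv-a$ modulo $\fm^{k+1}$. The same statements hold for $b$, with $1$ in place of $k$. The commutator map sends $a\otimes b$ to
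\[
\sum(-1)^{|a''||b'|}a'b'\chi(a'')\chi(b'')\equiv ab+a\chi(b)+(-1)^{|a||b|}b\chi(a)+\chi(a)\chi(b)\equiv[a,b]
\]
modulo $\fm^{k+2}$. This proves \eqref{e:sam}.

Suppose a homogeneous basis of $\oh_*(V;\ff)$ contains two elements $u\neq v$. The monomial $uv^{k-1}$ has coefficient $1$ in $[\dots[u,v],\dots,v]$, so no $f_k$ is null-homotopic. On the other hand, apart from its vertex, $V^{\wedge k}$ has cells only in dimensions $\ge k$. Since $\Omega\Sigma V$ is truncated, $f_k$ is null-homotopic for large $k$. This contradiction shows that $\dim\oh_*(V;\ff)\le1$.

The theorem of McGibbon and Neisendorfer now forces $\oh_*(V;\ff_p)=0$ for every prime $p$. So $\oh_*(V)$ is a rational vector space, of dimension $\le1$. Thus $\Sigma V$ is contractible or a rational sphere.

If $V$ is disconnected, apply this to the universal cover of $\Sigma V$. By Lemma~\ref{l:susp}\,(b), the cover is homotopy equivalent to a wedge of infinitely many copies of $\Sigma V'$, with $V'$ connected. Such a wedge is not a rational sphere, so it is contractible.
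\end{proof}

\subsection{Two lemmas on missing faces}
Given $\bY$, call a missing face $J$ \emph{essential} if $Y^{*J}$ is not contractible. Let $L^+\supseteq L$ be the complex whose simplices are the subsets of $I$ containing no essential missing face. Its missing faces are the essential missing faces of $L$.

\begin{lemma}\label{l:fill}
The inclusion $\zl(\bY)\hookrightarrow\cz_{L^+}(\bY)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Adjoin the simplices $\sigma$ of $L^+$ not in $L$ in order of increasing dimension. Such a $\sigma$ contains a missing face $J$ of $L$, and $J$ is not essential. So $Y^{*\sigma}$, having $Y^{*J}$ as a join factor, is contractible. Adjoining $\sigma$ attaches
\[
\prod_{i\in\sigma}\cone Y(i)\times\prod_{i\notin\sigma}Y(i)\quad\text{along}\quad\cz_{\partial\sigma}(\bY)\times\prod_{i\notin\sigma}Y(i).
\]
Since $\cz_{\partial\sigma}(\bY)\simeq Y^{*\sigma}$ is contractible, the second space is a deformation retract of the first.
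\end{proof}

The next lemma is a version of \cite[Thm.~4.2]{hst}. We give a direct proof which needs no connectivity assumption.

\begin{lemma}\label{l:wedge}
If $J$ and $J'$ are distinct missing faces and $J\cap J'\neq\emptyset$, then $Y^{*J}\vee Y^{*J'}$ is a homotopy retract of $\zl(\bY)$.
\end{lemma}

\begin{proof}
Replace the cones by reduced cones $C(i)$. Choose $j\in J\cap J'$ and $j'\in J'-J$. Consider the natural map
\[
\varphi:\zl(\bY)\longrightarrow C(j)\wedge\bigwedge_{i\in J-\{j\}}C(i)/Y(i).
\]
If $\varphi(x)\ne*$, then $\supp(x)$ contains $J-\{j\}$, and so does not contain $j$. Hence $\varphi$ takes values in the subspace $W=Y(j)\wedge\bigwedge C(i)/Y(i)$. Define $\varphi':\zl(\bY)\to W'$ in the same way from $J'$ and $j'$. The set $(J-\{j\})\cup(J'-\{j'\})$ contains $J$, so no support contains it. Therefore $(\varphi,\varphi')$ maps $\zl(\bY)$ into $W\vee W'$.

The restriction of $\varphi$ to $\cz_{L_J}(\bY)$ is the quotient map onto $W$ which collapses the subcomplex where $x_j=*$ or $x_i\in Y(i)$ for some $i\in J-\{j\}$. Contracting $C(j)$ deforms this subcomplex onto $\prod_{i\in J-\{j\}}C(i)$, so it is contractible. Thus the restriction is a homotopy equivalence. Since $J\not\subseteq J'$, the map $\varphi$ is constant on $\cz_{L_{J'}}(\bY)$. The corresponding statements hold for $\varphi'$. So the composition
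\[
\cz_{L_J}(\bY)\vee\cz_{L_{J'}}(\bY)\longrightarrow\zl(\bY)\longrightarrow W\vee W'
\]
is a homotopy equivalence.
\end{proof}

\subsection{When is a polyhedral product truncated?}
\begin{theorem}\label{t:trunc}
Suppose $L$ is finite, and let $\bY$ be the fiber data of $\ab$. Then $\zl\ab$ is truncated if and only if the following three conditions hold.
\begin{enumerate}[\upshape (i)$'$]
\item Each $A(i)$ is truncated.
\item For each missing face $J$, the join $Y^{*J}$ is aspherical or a rational sphere.
\item A missing face whose join is a rational sphere is disjoint from every other essential missing face.
\end{enumerate}
In this case the universal cover of $\zl(\bY)$ is homotopy equivalent to the product of the rational spheres in \textup{(ii)$'$}.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:fiber}, we must show that $\zl(\bY)$ is truncated if and only if (ii)$'$ and (iii)$'$ hold.

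Suppose it is truncated. Then so are its homotopy retracts, and Lemma~\ref{l:trsusp} gives (ii)$'$. Suppose $Y^{*J}$ is a rational sphere and $J'$ is another missing face meeting $J$. By Lemma~\ref{l:wedge}, $Y^{*J}\vee Y^{*J'}$ is a truncated suspension. It is not aspherical, so it is a rational sphere. Hence $Y^{*J'}$ is acyclic, and therefore contractible by Lemma~\ref{l:susp}\,(c). This is (iii)$'$.

Conversely, assume (ii)$'$ and (iii)$'$. Let $J_1,\dots,J_r$ be the missing faces whose joins are rational spheres. Each is disjoint from all other missing faces of $L^+$. So $L^+=L'*L_{J_1}*\cdots*L_{J_r}$, where $L'$ is the full subcomplex of $L^+$ on the remaining vertices. By Lemmas~\ref{l:fill} and \ref{l:standard},
\[
\zl(\bY)\simeq\cz_{L'}(\bY)\times Y^{*J_1}\times\cdots\times Y^{*J_r}.
\]
The missing faces of $L'$ have aspherical joins. By Lemma~\ref{l:susp}\,(c) and Theorem~\ref{t:main}, the first factor is aspherical.
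\end{proof}

\begin{example}
If $L$ consists of two points, $Y(1)=S^1$ and $Y(2)=K(\qq,1)$, then $\zl(\bY)$ is a rational $3$-sphere, that is, a $K(\qq,3)$.
\end{example}

\begin{corollary}\label{c:finite}
Suppose $L$ is finite and each $A(i)$ has finitely many cells in each dimension. If $\zl\ab$ is truncated, then $\pi_k(\zl\ab)\cong\bigoplus\pi_k(A(i))$ for all $k\ge2$. In particular, if the $A(i)$ are also aspherical, then $\zl\ab$ either is aspherical or has infinitely many nonzero homotopy groups.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:trunc} and Lemma~\ref{l:fiber}, it suffices to show that no $Y^{*J}$ is a rational sphere. Suppose one is, with homology in degree $d$. It is the homotopy fiber of $\cz_{L_J}\ab\hookrightarrow\prod_{j\in J}A(j)$. So these two spaces have the same fundamental group $G$, which is finitely generated. By the relative Hurewicz Theorem, the first nonzero homology group of the pair of universal covers is $\qq$, in degree $d+1$.

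The cellular chain complex of that pair consists of finitely generated free $\zz G$-modules and is exact below degree $d+1$. Hence its $(d+1)$-cycles form a direct summand, and $\qq$ is a finitely generated $\zz G$-module. But $G$ acts through a finitely generated subgroup of $\qq^\times$, so every finitely generated submodule of $\qq$ lies in $\zz[1/m]$ for some $m$. This is a contradiction.
\end{proof}

\section{Closed manifolds}
Suppose $L$ is finite and each $M(i)$ is a compact, connected, aspherical smooth manifold with nonempty boundary. When $L$ triangulates a sphere, the spaces $\zl\bman$ are the closed manifolds considered in \cite[\S4.2]{davis}.

\begin{proposition}
The following are equivalent.
\begin{enumerate}[\upshape (a)]
\item $\zl\bman$ is truncated.
\item $\zl\bman$ is aspherical.
\item $L$ is flag and $(M(i),\partial M(i))$ is nearly aspherical for each nonconelike vertex $i$.
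\end{enumerate}
If $L$ is not flag, then for every prime $p$, infinitely many homotopy groups of $\zl\bman$ contain an element of order $p$.
\end{proposition}

\begin{proof}
The equivalence of (a) and (b) is Corollary~\ref{c:finite}. Let $M$ be one of the $M(i)$. If $\partial\wm$ were acyclic over a field $\ff$, then $C_*(\wm,\partial\wm;\ff)$ would be a bounded acyclic complex of free $\ff[\pi_1(M)]$-modules, hence contractible. Tensoring with the orientation module would then contradict the existence of a fundamental class. So $L(\ff)=L$ for every $\ff$, and (b) is equivalent to (c) by Corollary~\ref{c:flag} (or by \cite{dk}, since $(*)$ holds).

If $J$ is a missing face with $|J|\ge3$, then the join of the $\partial\wm(j)$, $j\in J$, is simply connected, finite dimensional and not acyclic over $\ff_p$. Its higher homotopy groups are summands of those of $\zl\bman$. So the last statement follows from the theorem quoted in \S\ref{ss:trsusp}.
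\end{proof}

\begin{example}(\emph{Borel--Serre compactifications}).
Let $M(i)$ be the Borel--Serre compactification, with corners rounded, associated to a torsion-free arithmetic subgroup of a semisimple group of $\qq$-rank $r_i\ge1$. Then $\partial\wm(i)$ is homotopy equivalent to a nontrivial wedge of $(r_i-1)$-spheres \cite{bs}. So the join over a missing face $J$ is a nontrivial wedge of spheres of dimension $r_J-1$, where $r_J=\sum_{j\in J}r_j$. By Theorem~\ref{t:main}, the first nonzero higher homotopy group of $\zl\bman$ is in degree
\[
\min\{r_J-1\mid J\text{ is a missing face and }r_J\ge3\},
\]
and the space is aspherical if there is no such $J$.
\end{example}

\end{document}
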